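\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\ex}{\operatorname{ex}}

\title{A short proof of the Mubayi--Mukherjee conjecture\\ on suspensions of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\widehat P_k$ consist of a path on $k$ vertices and one more vertex adjacent to all of them, and let $\ex(n,K_3,\widehat P_k)$ be the largest number of triangles in an $n$-vertex graph with no copy of $\widehat P_k$. Dou and Peng recently proved the conjecture of Mubayi and Mukherjee that
\[
\ex(n,K_3,\widehat P_k)=\left\lfloor\frac{k-2}{2}\right\rfloor\frac{n^2}{8}+o(n^2)
\]
for each fixed $k\ge4$. We give a short proof. The main step of the earlier arguments is a weighted edge bound for graphs without long paths. We obtain it by rotating a single path in a minimal counterexample.
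\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$, and the \emph{Tur\'an number} $\ex(n,F)$ is the largest size of such a graph on $n$ vertices. The oldest estimate of this kind is Mantel's theorem, $\ex(n,K_3)\le n^2/4$. Counting copies of a graph $T$ in place of edges leads to the \emph{generalized Tur\'an number} $\ex(n,T,F)$. Alon and Shikhelman \cite{AS16} laid out the general theory of this function, and Gerbner and Palmer \cite{GP26} survey it.

When $T=K_3$, it is natural to look at neighborhoods, because the number $t(G)$ of triangles of $G$ satisfies
\[
3t(G)=\sum_{v\in V(G)}e(G[N(v)]).
\]
The \emph{suspension} $\widehat H$ is the join of $H$ with a single vertex, so forbidding $\widehat H$ amounts to forbidding $H$ in every neighborhood. Mubayi and Mukherjee \cite{MM23} studied this problem for several bipartite graphs $H$. For the $k$-vertex path $P_k$ they predicted the following answer.

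\begin{conjecture}\label{conj}
If $k\ge4$ is fixed, then $\ex(n,K_3,\widehat P_k)=\lfloor\frac{k-2}{2}\rfloor\frac{n^2}{8}+o(n^2)$.
\end{conjecture}

They settled the cases $k\le6$. Exact results followed for $k=4$ \cite{G22,M24} and $k=5$ \cite{HHM}. Dou and Peng \cite{DP} then proved the conjecture in full, and Hei and Hou \cite{HH} and Chen and Li \cite{CL} went on to determine the exact value for large $n$. Hei and Hou also mention an independent proof of the conjecture by Wang, which we have not seen. Our purpose is to give a simpler proof of the asymptotic formula.

\begin{theorem}[Dou--Peng \cite{DP}]\label{thm:main}
Fix an integer $k\ge4$. Then
\[
\ex(n,K_3,\widehat P_k)=\left\lfloor\frac{k-2}{2}\right\rfloor\frac{n^2}{8}+o(n^2)\qquad(n\to\infty).
\]
\end{theorem}

From now on we fix $k\ge4$ and write $r=\lfloor(k-2)/2\rfloor$. Then $k\ge2r+2$, and a path in a $P_k$-free graph has at most $2r+2$ vertices. As in \cite{DP} and \cite{CL}, the difficulty is concentrated in one inequality.

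\begin{theorem}\label{thm:weighted}
There is a constant $c=c(k)$ with the following property. Let $G$ be $P_k$-free, and let $V(G)=X\cup Y$ be a partition in which $G[Y]$ has maximum degree at most $r$. Then
\begin{equation}\label{eq:weighted}
e(X,Y)+2e(Y)\le r|Y|+c|X|.
\end{equation}
\end{theorem}

Dou and Peng proved this when $X$ is independent and each vertex of $Y$ has at most $r$ neighbors in $X$. Hei and Hou deduced the form above from their result. The proof in \cite{DP} counts the components of $G[Y]$ that exceed their share of the bound. It requires a rooted version of the Erd\H{o}s--Gallai theorem, a bound on the number of such components with the same neighbors in $X$, and a bound for hypergraphs without long Berge paths. The simplest previous proof known to us, that of Chen and Li \cite[Lemma 2.6]{CL}, streamlines these three steps but keeps each of them.

Our contribution is a proof of Theorem \ref{thm:weighted} that needs no count of components and no auxiliary lemma. In a minimal counterexample every vertex of $X$ has large degree, and this leads directly to a subset of $Y$ whose deletion leaves a smaller counterexample.

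Several ingredients come from earlier work. Bounding the order of the components of $G[Y]$ and linking vertices of $X$ through them are ideas from \cite{DP}. Path rotation is P\'osa's technique \cite{Posa}. Deleting the ends produced by rotations is a known way to prove the Erd\H{o}s--Gallai theorems (see, for example, \cite{AC}), and we recall the choice of an end of largest degree from older proofs of the version for cycles. The passage from Theorem \ref{thm:weighted} to Theorem \ref{thm:main} is that of Dou and Peng, in the simplified form found in \cite[Lemma 2.8]{CL}. We shorten its last step with Goodman's device \cite{Goodman} of counting monochromatic corners of triangles.

Besides Mantel's theorem and the triangle removal lemma, we quote only the following result.

\begin{theorem}[Erd\H{o}s--Gallai \cite{EG}]\label{thm:EG}
A $P_k$-free graph on $m$ vertices has at most $(k-2)m/2$ edges.
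\end{theorem}

\noindent{\bf Notation:} Graphs are finite and simple. We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$, and $d_U(v)=|N(v)\cap U|$ for a vertex set $U$. The number of edges inside $U$ is $e(U)$, and the number between disjoint sets $U$ and $U'$ is $e(U,U')$. The length of a path is its number of edges, and a single vertex counts as a path.

Section \ref{sec:weighted} contains the proof of Theorem \ref{thm:weighted}, and Section \ref{sec:main} derives Theorem \ref{thm:main} from it.

\section{Proof of Theorem \ref{thm:weighted}}\label{sec:weighted}

Set $M=(r+1)^{2r+1}$ and $c=(2r+3)M$, and suppose that $G$ is a counterexample with as few vertices as possible. Edges inside $X$ do not appear in \eqref{eq:weighted}, so we may assume that $X$ is independent. Also $X\ne\emptyset$, because $2e(Y)\le r|Y|$.

The left side of \eqref{eq:weighted} equals $\sum_{y\in Y}d(y)$. Deleting a vertex $x\in X$ lowers it by $d(x)$, and deleting a set $W\subseteq Y$ lowers it by $\sum_{w\in W}(d(w)+d_{Y\setminus W}(w))$. Both deletions preserve the hypotheses. By minimality, $d(x)>c$ for every $x\in X$, and
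\begin{equation}\label{eq:minimal}
\sum_{w\in W}\bigl(d(w)+d_{Y\setminus W}(w)\bigr)>r|W|\qquad\text{for every nonempty }W\subseteq Y.
\end{equation}
We will find a set $W$ that violates \eqref{eq:minimal}.

A component of $G[Y]$ has maximum degree at most $r$ and diameter at most $2r+1$, so it has at most $1+r+\dots+r^{2r+1}\le M$ vertices. Hence every vertex of $X$ has neighbors in more than $2r+3$ components of $G[Y]$.

Among the paths with both ends in $X$, let $Q$ contain the largest number $s$ of vertices of $X$. Denote its ends by $x$ and $x'$, where $x=x'$ if $s=1$. Since $Q$ has at most $2r+2$ vertices, there are distinct components $D,D'$ of $G[Y]$, both disjoint from $Q$, such that $x$ has a neighbor in $D$ and $x'$ has a neighbor in $D'$.

A \emph{$D$-tail} is a path that starts at $x$ and has all its other vertices in $D$. Define $D'$-tails, starting at $x'$, in the same way. Let $\ell\ge1$ and $\ell'$ be the largest lengths of a $D$-tail and a $D'$-tail. By symmetry, assume $\ell\le\ell'$. As $X$ is independent, $Q$ has at least $2s-1$ vertices. Attaching a longest tail at each end gives a path, so $2s-1+2\ell\le2r+2$. Since $\ell$ and $s$ are integers,
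\begin{equation}\label{eq:tail}
\ell+s\le r+1.
\end{equation}
Moreover, every vertex of $X$ with a neighbor in $D$ lies on $Q$. Otherwise we could extend $Q$ from $x$ through $D$ to that vertex, contrary to the choice of $Q$.

Now choose a longest $D$-tail $y_0y_1\cdots y_\ell$, with $y_0=x$, for which $d(y_\ell)$ is as large as possible. Put
\[
W=\{y_{i+1}: 0\le i<\ell,\ y_iy_\ell\in E(G)\}.
\]
Then $y_\ell\in W\subseteq\{y_1,\dots,y_\ell\}$. Each $w=y_{i+1}\in W$ is the last vertex of a longest $D$-tail on the same vertex set, namely
\[
y_0\cdots y_i\,y_\ell\,y_{\ell-1}\cdots y_{i+1}.
\]
Therefore $d(w)\le d(y_\ell)$, and all neighbors of $w$ in $Y$ belong to $\{y_1,\dots,y_\ell\}$. The vertex $y_\ell$ has exactly $|W|$ neighbors among $y_0,\dots,y_{\ell-1}$. Its other neighbors are among the $s-1$ vertices of $X\setminus\{x\}$ on $Q$. Thus every $w\in W$ satisfies
\[
d(w)\le|W|+s-1\qquad\text{and}\qquad d_{Y\setminus W}(w)\le\ell-|W|.
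\]
By \eqref{eq:tail}, we get $d(w)+d_{Y\setminus W}(w)\le\ell+s-1\le r$ for every $w\in W$. This contradicts \eqref{eq:minimal}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use the triangle removal lemma in its usual form.

\begin{lemma}[Ruzsa--Szemer\'edi \cite{RS78}]\label{lem:removal}
Given $\epsilon>0$, there is $\delta>0$ such that in any $n$-vertex graph with at most $\delta n^3$ triangles, some set of at most $\epsilon n^2$ edges contains an edge of every triangle.
\end{lemma}

The lower bound comes from the construction of Mubayi and Mukherjee \cite{MM23}. Let $m=\lfloor n/(4r)\rfloor$, and join every vertex of $m$ disjoint copies of $K_{r,r}$ to every vertex of an independent set of size $n-2rm$. Each neighborhood induces either disjoint copies of $K_{r,r}$ or a copy of $K_{r,n-2rm}$, so its paths have at most $2r+1<k$ vertices. The graph is therefore $\widehat P_k$-free, and it has $r^2m(n-2rm)=rn^2/8-O(n)$ triangles.

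For the upper bound, fix $\epsilon>0$ and let $G$ be a $\widehat P_k$-free graph on $n$ vertices, with $n$ large in terms of $k$ and $\epsilon$. Theorem \ref{thm:EG} gives
\begin{equation}\label{eq:link}
2e(U)\le(2r+1)|U|\qquad\text{whenever }U\subseteq N(v)\text{ for some vertex }v.
\end{equation}
In particular $t(G)=O(n^2)$. By Lemma \ref{lem:removal}, there is a set $R$ of at most $\epsilon n^2$ edges that contains an edge of every triangle.

For a vertex $u$, let $R_u=\{w:uw\in R\}$, and let $Z_u$ be the set of vertices in $N(u)\setminus R_u$ with at least $r+1$ neighbors in $R_u$. Color red the edges of $R$ and all edges $uv$ with $v\in Z_u$. Color the remaining edges blue. Let $X_v$ and $Y_v$ be the sets of vertices joined to $v$ by red and by blue edges, respectively.

\begin{claim}\label{clm:red}
At most $(4r+3)\epsilon n^2$ edges are red.
\end{claim}

\begin{proof}
Applying \eqref{eq:link} to $Z_u\cup R_u$ gives
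\[
(2r+2)|Z_u|\le2e(Z_u,R_u)\le(2r+1)(|Z_u|+|R_u|),
\]
so $|Z_u|\le(2r+1)|R_u|$. Since $\sum_u|R_u|=2|R|$, the number of red edges is at most $|R|+2(2r+1)|R|$.
\end{proof}

\begin{claim}\label{clm:degree}
For every vertex $v$, the graph $G[Y_v]$ has maximum degree at most $r$.
\end{claim}

\begin{proof}
Let $y\in Y_v$. If $w\in Y_v$ is adjacent to $y$, then $yw\in R$, because the other two edges of the triangle $vyw$ are blue. So each such $w$ is a neighbor of $v$ in $R_y$. As $vy$ is blue, $v$ belongs to $N(y)\setminus R_y$ but not to $Z_y$. Hence $v$ has at most $r$ neighbors in $R_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Give a corner of a triangle weight $2$ if its two edges have the same color, and weight $1$ otherwise. Every triangle has two edges of the same color, so its corners have total weight at least $4$. Grouping the corners by vertex, we obtain
\[
4t(G)\le\sum_{v\in V(G)}\bigl(2e(X_v)+e(X_v,Y_v)+2e(Y_v)\bigr).
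\]
We bound $2e(X_v)$ by \eqref{eq:link}. By Claim \ref{clm:degree}, Theorem \ref{thm:weighted} applies to $G[N(v)]$ with the partition $X_v\cup Y_v$ and bounds the other two terms. Hence
\[
4t(G)\le r\sum_{v}|Y_v|+(c+2r+1)\sum_{v}|X_v|.
\]
The two sums are twice the numbers of blue and red edges, respectively. The blue edges avoid $R$ and so form a triangle-free graph. By Mantel's theorem there are at most $n^2/4$ of them. Together with Claim \ref{clm:red}, this gives
\[
t(G)\le\frac{rn^2}{8}+\frac{(c+2r+1)(4r+3)}{2}\,\epsilon n^2.
\]
Since $\epsilon>0$ was arbitrary and $c$ depends only on $k$, the theorem follows.
\end{proof}

\end{document}
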